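\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\f}{\varphi}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\W}{\wedge}
\newcommand{\frg}{\mathfrak g}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\title[Automorphisms of closed G$_2$-structures]{An elementary approach to the automorphisms of a closed G$_{\mathbf2}$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
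We give a simpler proof of the theorem of Podest\`a and Raffero on the automorphism group of a closed non-parallel $\G_2$-structure on a compact 7-manifold.
All assertions on the isotropy groups, and the bound six on the dimension of the group, are derived from the fact that an isotropic subspace of a six-dimensional symplectic vector space has dimension at most three.
Neither the theory of compact transformation groups nor the structure theory of $\G_2$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a connected 7-manifold $M$ is a 3-form $\f$ which, at every point and in a suitable coframe, takes the form
\begin{equation}\label{model}
\f=\sum_{i\in\Z_7}e^i\W e^{i+1}\W e^{i+3}.
\end{equation}
It determines a Riemannian metric $g_\f$, for which this coframe is orthonormal, and a volume form $dV_\f$. They satisfy
\begin{equation}\label{metric}
\iota_v\f\W\iota_v\f\W\f=6\,|v|^2\,dV_\f
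\end{equation}
for every tangent vector $v$ (see \cite{Bry}, and \cite{Bae} for the cyclic labelling).
The structure is \emph{closed} if $d\f=0$, and \emph{parallel} if $\nabla^{g_\f}\f=0$.

On a compact manifold, a closed $\G_2$-structure has few symmetries.
Cho, Salur and Todd \cite[Sect.~3]{CST} observed that $\iota_{[X,Y]}\f$ is exact when $X$ and $Y$ preserve $\f$ and, following \cite{ACS}, that $\iota_X\f$ is exact only for $X=0$.
Podest\`a and Raffero \cite{PoRa} proved that, in the non-parallel case, the identity component of the automorphism group is abelian of dimension at most $\min\{6,b_2(M)\}$, and they obtained restrictions on its isotropy groups.
Their theorem is surveyed in \cite{FiRa}. Related work on exact $\G_2$-structures can be found in \cite{Fow}, and on $\T^3$-actions and their stabilizers in \cite{MaSw,YaZh}.

The proof in \cite{PoRa} has two parts. The first obtains commutativity and the bound $b_2(M)$ from the harmonicity of $\iota_X\f$ (cf.~also \cite[Lemma~9.3]{LoWe}).
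The second consists of three separate arguments.
The bound six comes from the principal orbit theorem and the identification of a seven-dimensional orbit with a flat torus.
The bound on the isotropy comes from the rank of $\G_2$ and the fixed space of its maximal tori.
Freeness comes from a bound, quoted there, on the fixed spaces of the circle subgroups of $\G_2$.

In this note we reprove the full result, stated below as Theorem~\ref{MainThm}.
We keep the first part, using the bracket identity of \cite{CST}, and we replace the second by a single dimension count based on Lemma~\ref{four}.
This lemma follows in a few lines from \eqref{metric}, and it takes the place of all the Lie-theoretic results just listed.
We also reverse the order of the argument: freeness is proved first, and the bound six is a consequence.
Beyond linear algebra and calculus on manifolds, we use only two basic facts on a connected Riemannian manifold: its isometries form a Lie group, and each of them is determined by its value and differential at one point \cite{Kob}.

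The linear statement behind Lemma~\ref{four} is classical. It expresses the fact that a proper subalgebra of the octonions has dimension at most four (cf.~\cite[Sect.~4.1]{Bae}), and our proof is a symplectic rendering of the usual doubling argument.
Madsen and Swann \cite{MaSw} use the same principle, in terms of cross products, to exclude finite stabilizers of multi-Hamiltonian $\T^3$-actions.
The observation that the isotropy group fixes the tangent space of the orbit is taken from \cite{PoRa}.
What we add is the reduction of the whole second part to this one lemma.

\section{The automorphism group}

Let $\f$ be a $\G_2$-structure on a connected 7-manifold $M$. The diffeomorphisms preserving $\f$ form a closed subgroup $\Aut(M,\f)$ of the isometry group of $g_\f$, and we denote its identity component by $\G$.
For $M$ compact, the Lie algebra of $\G$ and that of the isotropy group $\G_p$ at $p\in M$ are
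\[
\frg=\{X\in\mathfrak X(M)\mid \Lie_X\f=0\},\qquad \frg_p=\{X\in\frg\mid X_p=0\}.
\]

We need two standard pointwise identities. Contracting \eqref{metric} with $v$ gives
\begin{equation}\label{sympl}
(\iota_v\f)^3=6\,|v|^2\,\iota_v dV_\f,
\end{equation}
so \emph{$\iota_v\f$ is a symplectic form on the six-dimensional space $v^\perp$ whenever $v\neq0$}. The second identity is%
\footnote{See \cite{Bry}, or check it as follows. By linearity and the cyclic symmetry of \eqref{model}, we may take $v=e_0$. Then $\omega\coloneqq\iota_v\f=e^{13}+e^{45}+e^{26}$ and $\f=e^0\W\omega+e^{124}+e^{235}+e^{346}+e^{561}$. Each of the last four monomials shares an index with each monomial of $\omega$, so $\omega\W\f=e^0\W\omega^2$. By \eqref{metric}, $dV_\f=e^{0134526}$, and thus $e^0\W\omega^2=2*_\f\omega$.}
\begin{equation}\label{star}
\iota_v\f\W\f=2*_\f(\iota_v\f).
\end{equation}

\begin{lemma}\label{four}
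If $f\in\Aut(M,\f)$ fixes a point $p$, and $df_p$ is the identity on a subspace $W\subseteq T_pM$ with $\dim(W)\geq4$, then $f$ is the identity.
\end{lemma}

\begin{proof}
Let $A=df_p$, take any $u\in T_pM$, and put $v=Au-u$. For all $w,w'\in W$,
\begin{align*}
g_\f(v,w)&=g_\f(Au,Aw)-g_\f(u,w)=0,\\
\f(v,w,w')&=\f(Au,Aw,Aw')-\f(u,w,w')=0.
\end{align*}
If $v\neq0$, then $W$ is an isotropic subspace of the symplectic space $(v^\perp,\iota_v\f)$, which forces $\dim(W)\leq3$.
Hence $A=\mathrm{Id}$, and the isometry $f$ is the identity.
\end{proof}

\begin{theorem}[Podest\`a--Raffero \cite{PoRa}]\label{MainThm}
Let $\f$ be a closed non-parallel $\G_2$-structure on a compact connected 7-manifold $M$.
Then $F(X)=\iota_X\f$ defines an injective linear map from $\frg$ to the space $\mathscr H^2(M)$ of harmonic 2-forms of $g_\f$. Moreover:
\begin{enumerate}[1)]
\item\label{p1} $\dim(\frg)\leq b_2(M)$;
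\item\label{p2} $\frg$ is abelian and $\dim(\frg)\leq6$;
\item\label{p3} $\dim(\frg_p)\leq2$ for all $p\in M$, and equality implies $\dim(\frg)\in\{2,3\}$;
\item\label{p4} if $\dim(\frg)\geq5$, then $\G$ acts freely on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $X\in\frg$, we have $d(\iota_X\f)=\Lie_X\f=0$. By \eqref{star}, $*_\f(\iota_X\f)$ is then closed too, so $F(X)$ is harmonic. The map $F$ is injective by \eqref{sympl}.
As an exact harmonic form on a compact manifold vanishes, $X\mapsto[\iota_X\f]$ embeds $\frg$ in $\mathrm H^2_{\mathrm{dR}}(M)$, which gives \ref{p1}).
This embedding sends all brackets to zero, because
\[
\iota_{[X,Y]}\f=\Lie_X(\iota_Y\f)=d(\iota_X\iota_Y\f),\qquad X,Y\in\frg.
\]
Thus $\frg$ and $\G$ are abelian.

Fix $p\in M$, and let $V=\{X_p\mid X\in\frg\}$, so that $\dim(\frg)=\dim(V)+\dim(\frg_p)$.
The abelian group $\G$ preserves each $X\in\frg$, hence $\G_p$ fixes $V$ pointwise.
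If $\dim(V)\geq4$, then $\G_p$ is trivial by Lemma~\ref{four}.

If $\dim(V)\leq 3$, then $\dim(V^\perp)\geq4$. Since $\frg_p$ acts on $V^\perp$ by commuting skew-symmetric maps, the spectral theorem gives two orthogonal $\frg_p$-invariant planes $P_1,P_2\subset V^\perp$.
By Lemma~\ref{four}, applied to flows, no non-zero element of $\frg_p$ annihilates a four-dimensional subspace of $T_pM$.
Restriction to $P_1\oplus P_2$ therefore embeds $\frg_p$ in $\mathfrak{so}(2)\oplus\mathfrak{so}(2)$ and, when $\dim(V)\geq2$, restriction to $V\oplus P_1$ embeds it in $\mathfrak{so}(2)$.
Altogether,
\begin{equation}\label{count}
\begin{aligned}
\dim(V)=0,1\quad&\Longrightarrow\quad \dim(\frg_p)\leq2,\quad \dim(\frg)\leq3,\\
\dim(V)=2,3\quad&\Longrightarrow\quad \dim(\frg_p)\leq1,\quad \dim(\frg)\leq4,\\
\dim(V)\geq4\quad&\Longrightarrow\quad \G_p=\{\mathrm{Id}\}.
\end{aligned}
\end{equation}
This proves both \ref{p3}) and \ref{p4}).

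Finally, suppose that $\dim(\frg)\geq7$. By \ref{p4}), a basis of $\frg$ is pointwise linearly independent. It is thus a commuting frame, hence locally a coordinate frame.
In these coordinates $\f$ has constant coefficients, and so does $g_\f$. Then $\nabla^{g_\f}\f=0$, contrary to the hypothesis. This completes the proof of \ref{p2}).
\end{proof}

The known consequences for actions of low cohomogeneity (see \cite{PoRa} and \cite[Sect.~4.1]{FiRa}) follow as usual.

\begin{corollary}
Under the hypotheses of Theorem~\ref{MainThm}, $\Aut(M,\f)$ is not transitive on $M$. If $\dim(\frg)=6$, then $M$ is diffeomorphic to $\T^7$.
\end{corollary}

\begin{proof}
By \ref{p2}), all orbits have dimension at most six. If $\dim(\frg)=6$, the compact group $\G$ is a 6-torus acting freely. So $M$ is a principal $\T^6$-bundle over a circle, and such a bundle is trivial.
\end{proof}

\begin{remark}
Our comparisons with \cite{PoRa} refer to its arXiv version of January 2018. The argument written there for \ref{p4}) shows that $\frg_p=0$, and it does not discuss finite isotropy groups.
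Lemma~\ref{four} concerns individual automorphisms, so these need no separate treatment here.
\end{remark}

The derivation of \eqref{count} uses neither the compactness of $M$ nor the equation $d\f=0$. It applies to any connected abelian Lie group $\mathrm H$ acting effectively by automorphisms of a $\G_2$-structure. In this generality, the bounds are attained.

\begin{example}
On $\mathbb S^1\times\C^3$, consider the flat $\G_2$-structure
\[
\f=ds\W\frac i2\sum_{k=1}^3dz_k\W d\bar z_k+\mathrm{Re}(dz_1\W dz_2\W dz_3).
\]
The translations in $s$ and the diagonal matrices in $\SU(3)$ generate a group $\mathrm H\cong\T^3$ whose isotropy along $z=0$ is two-dimensional.
Next, divide the $z_1$-plane by a lattice. The translations in $s$ and $z_1$, together with the rotations $(z_2,z_3)\mapsto(e^{it}z_2,e^{-it}z_3)$, generate a group $\mathrm H\cong\T^4$ whose isotropy along $z_2=z_3=0$ is a circle.
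These actions give equality in the first and in the second line of \eqref{count}, respectively.
\end{example}

\end{document}
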